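\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cllry}[thrm]{Corollary}
\newtheorem{remk}[thrm]{Remark}
\newtheorem{defn}[thrm]{Definition}
\numberwithin{equation}{section}

\def\bbr{{\mathbb R}}
\def\bbe{{\mathbb E}}
\def\bbp{{\mathbb P}}
\def\calM{{\mathcal M}}
\def\calS{{\mathcal S}}
\def\pen{{\rm pen}}

\begin{document}

\title{Penalized estimation of L\'evy densities:\\
a short proof of the risk bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The risk bound of Figueroa-L\'opez and Houdr\'e for penalized projection
estimators of a L\'evy density is given a short, self-contained proof.
No concentration inequality is imported: the probabilistic tools are
Campbell's formulas and the inequalities of Jensen and Markov. All the
random terms attached to a model are gathered into the squared norm of one
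vector of Poisson integrals, and this norm is controlled by averaging the
Laplace transform against a Gaussian measure. The three penalties of the
original theorem are treated together, under the original hypotheses, and
the leading constant is explicit.
\end{abstract}

\section{Introduction}

The jumps of a L\'evy process form a Poisson process governed by the L\'evy
measure. In exponential L\'evy models for asset prices, this measure records
how often moves of a given size occur, and it is natural to estimate its
density without committing to a parametric family. Figueroa-L\'opez and
Houdr\'e \cite{FH04} do so by computing a projection estimator on each member
of a collection of linear models, and then choosing a model by penalization.
Their central result, Theorem 3.3 of \cite{FH04} (published as Theorem 4.1 of
\cite{FH06}), bounds the risk of the chosen estimator by a multiple of the
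best trade-off between bias and penalty, plus a term of order $1/T$, where
$T$ is the length of the observation period. Their oracle inequality and
their adaptive rates both follow from it.

The method comes from the work of Birg\'e and Massart \cite{BM97} on density
estimation and of Reynaud-Bouret \cite{RB03} on Poisson intensities. The
proof in \cite{FH04,FH06} rests on a Talagrand-type inequality for suprema
of Poisson integrals, which is established in \cite{RB03} by the entropy
method; see \cite{Kroll} for a later version. It also uses Bernstein-type
bounds for the cross terms and for the random penalty. These are combined
through three successive high-probability inequalities, followed by a
separate argument for each penalty. An oracle inequality for high-frequency
discrete observations is given in \cite{UK11}.

Here we prove the whole theorem directly, with two simplifications. First,
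the only supremum that matters is a Euclidean norm, and its exponential
moment can be bounded in a few lines from the Laplace transform of a Poisson
integral (Proposition \ref{Norm}). Second, the cross term and the fluctuation
of the penalty add up to a single Poisson integral, which can be appended as
one more coordinate to the vector of coefficient errors. The proposition is
then applied once per model, and the resulting expectations are summed.

Several of the ideas are borrowed. The Gaussian averaging, including the
choice of its variance, is the PAC-Bayesian device that Catoni and Giulini
\cite[Section 3]{CG17} use to estimate the mean of a random vector; see
\cite{Zh24,CWR25} for further applications to norms. We apply it to the exact
Laplace transform of a Poisson process, so that no truncation is needed.
Centering the criterion at the true function, and keeping the negative
variance term in the final bound, are familiar from Gaussian model selection
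\cite{BM07}. Our contribution is the reduction to one vector per model and
the elementary proof that results.

The paper is arranged as follows. Section \ref{Method} recalls the
estimators. Section \ref{Results} states the risk bound and two consequences,
and Section \ref{Remarks} comments on the scope of the argument. The proofs
are in Section \ref{Proofs}.

\section{The estimation method}\label{Method}

Let $X$ be a real L\'evy process with L\'evy measure $\nu$, observed on
$[0,T]$. Fix a Borel set $D\subset\bbr\setminus\{0\}$ and a known measure
$\eta$ on $D$. As in \cite{FH04}, assume that $\nu(dx)=s(x)\eta(dx)$ on $D$,
where $s\geq0$ is bounded and belongs to $L^2(\eta)$. Neither $\eta(D)$ nor
$\nu(D)$ need be finite. We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the
norms of $L^2(\eta)$ and $L^\infty(\eta)$, and $|\cdot|$ and
$\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product.
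Inequalities between functions on $D$ are meant $\eta$-almost everywhere.

Let $N(A)$ be the number of jumps of $X$ during $[0,T]$ with size in
$A\subset D$. By the L\'evy--It\^o decomposition \cite[Theorem 19.2]{Sato},
$N$ is a Poisson process on $D$ with the $\sigma$-finite mean measure
$\mu(dx)=Ts(x)\eta(dx)$. For $f\in L^1(\mu)$, put
\[
  I(f)=\int f\,dN-\int f\,d\mu ,
\]
coordinatewise if $f$ is vector valued. Note that
$L^2(\eta)\subset L^1(\mu)$, by the Cauchy--Schwarz inequality. Campbell's
formulas \cite[Section 3.2]{Kingman} state that, for real $f\in L^1(\mu)$,
\begin{equation}\label{Campbell}
  \bbe I(f)=0,\qquad \bbe I(f)^2=\int f^2d\mu,\qquad
  \bbe e^{I(f)}=\exp\int(e^f-1-f)\,d\mu ,
\end{equation}
the last one being used only for bounded $f$.

A \emph{linear model} is a subspace $\calS_m\subset L^2(\eta)$ of finite
dimension $d_m\geq1$. Given an orthonormal basis $(\varphi_{i,m})_{i\leq d_m}$,
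the \emph{projection estimator} is
\[
  \hat s_m=\sum_{i=1}^{d_m}\Big(\frac1T\int\varphi_{i,m}\,dN\Big)\varphi_{i,m}.
\]
It minimizes over $\calS_m$ the \emph{contrast}
$\gamma_D(f)=\|f\|^2-\frac2T\int f\,dN$, and its mean is the orthogonal
projection $s_m^\bot$ of $s$ on $\calS_m$. Set
\begin{gather*}
  D_m=\sup\{\|f\|_\infty^2:f\in\calS_m,\ \|f\|=1\},\qquad
  \kappa_m=\sum_{i=1}^{d_m}\varphi_{i,m}^2,\\
  \hat V_m=\frac1T\int\kappa_m\,dN,\qquad
  V_m=\bbe\hat V_m=\int\kappa_m s\,d\eta .
\end{gather*}
Off a single null set, $|\sum_iu_i\varphi_{i,m}|\leq\sqrt{D_m}\,|u|$ for all
rational vectors $u$, and so $\kappa_m\leq D_m$. Writing $\rho=\int s\,d\eta$,
we have
\begin{equation}\label{Elementary}
  V_m\leq\|s\|_\infty d_m,\qquad V_m\leq\rho D_m,\qquad
  \|s_m^\bot\|_\infty\leq\sqrt{D_m}\,\|s\| .
\end{equation}
Finally, let $b_m=\|s-s_m^\bot\|$ and $\chi_m=\|\hat s_m-s_m^\bot\|$. Since
$\hat s_m-s_m^\bot=T^{-1}\sum_iI(\varphi_{i,m})\varphi_{i,m}$,
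\begin{equation}\label{Chi}
  \|s-\hat s_m\|^2=b_m^2+\chi_m^2,\qquad
  T\chi_m^2=\frac1T\sum_{i=1}^{d_m}I(\varphi_{i,m})^2,\qquad
  \bbe[T\chi_m^2]=V_m .
\end{equation}

Given a collection $\{\calS_m,\ m\in\calM\}$, let
$\calM_T=\{m\in\calM:D_m\leq T\}$, which we take to be nonempty. For
nonnegative random variables $\pen(m)$, the \emph{penalized projection
estimator} is
\[
  \tilde s_T=\hat s_{\hat m},\qquad
  \hat m\in\mathop{\rm argmin}_{m\in\calM_T}
  \{\gamma_D(\hat s_m)+\pen(m)\}.
\]
Under the hypotheses below, the minimum is attained almost surely
(Remark \ref{Existence}).

\section{Risk bound, oracle inequality, and rate of convergence}\label{Results}

The size of the collection is restricted as in \cite{RB03,FH04}.

\begin{defn}
The collection is \emph{polynomial}, with constants $\Gamma>0$ and $R\geq0$,
if for each $n\geq1$ at most $\Gamma n^R$ indices $m$ have $d_m=n$.
\end{defn}

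The main result is proved in Section \ref{ProofRisk}.

\begin{thrm}\label{Main}
Let the collection be polynomial, and let $c>1$ and $c',c''>0$. Assume that
one of the following conditions holds, the bound on the penalty being
required for all $m\in\calM_T$:
\begin{itemize}
\item[{\bf(a)}] $\rho<\infty$ and
$\pen(m)\geq c\,D_mN(D)/T^2+c'd_m/T$;
\item[{\bf(b)}] $\beta=\inf_{m\in\calM}V_m/D_m>0$,
$\phi=\inf_{m\in\calM}D_m/d_m>0$, and $\pen(m)\geq c\,\hat V_m/T$;
\item[{\bf(c)}] $\pen(m)\geq c\,\hat V_m/T+c'D_m/T+c''d_m/T$.
\end{itemize}
Then, for every $0<\theta<\min(1,c-1)$,
\begin{equation}\label{Bound}
  \bbe\|s-\tilde s_T\|^2\leq\frac1\theta\inf_{m\in\calM_T}
  \Big\{\|s-s_m^\bot\|^2+\bbe[\pen(m)]-\frac{V_m}T\Big\}+\frac{C'}T .
\end{equation}
The constant $C'$ depends only on $\theta$, $c$, $\Gamma$, $R$, an upper bound
for $\|s\|$ and $\|s\|_\infty$, and on $(c',\rho)$, $(\beta,\phi)$ or
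$(c',c'')$ in cases {\rm(a)}, {\rm(b)} or {\rm(c)}, respectively.
\end{thrm}

\begin{remk}
Take $\theta=\frac12\min(1,c-1)$ and discard the term $-V_m/T$. This gives
Theorem 3.3 of \cite{FH04}, with leading constant $C=2/\min(1,c-1)$. When
$c\geq2$, the choice $\theta=1/(1+\varepsilon)$ gives the leading constant
$1+\varepsilon$ of Remark 3.4 there.
\end{remk}

The next two statements correspond to Corollaries 3.5 and 3.6 of \cite{FH04}.
They are verified in Section \ref{Additional}.

\begin{cllry}\label{Oracle}
In case {\rm(b)}, let $\pen(m)=c\,\hat V_m/T$. For every
$\tilde C>\max\{c-1,1/(c-1)\}$ there is a constant $\tilde C'$, depending only
on $\tilde C,c,\Gamma,R,\|s\|,\|s\|_\infty,\beta$ and $\phi$, such that
\[
  \bbe\|s-\tilde s_T\|^2\leq
  \tilde C\inf_{m\in\calM_T}\bbe\|s-\hat s_m\|^2+\frac{\tilde C'}T .
\]
\end{cllry}

For $c=2$, the constant $\tilde C$ can thus be taken arbitrarily close to $1$,
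whereas Remark 9.5 of \cite{FH04} gives constants close to $2$. The same
phenomenon is known in density estimation \cite{Lerasle}.

\begin{cllry}\label{Rate}
Let $D$ be a compact interval and $\eta$ the Lebesgue measure. For $m\geq1$,
let $\calS_m$ consist of the functions that are polynomials of degree at most
$k$ on each of $m$ equal subintervals. Use the penalty {\rm(c)}, with
equality. Given $\alpha,H>0$, let $\Theta$ be the class of densities with
$\|s\|_\infty\leq H$ and $\|s-s_m^\bot\|\leq Hm^{-\alpha}$ for all $m$. Then
\[
  \limsup_{T\to\infty}\ T^{2\alpha/(2\alpha+1)}
  \sup_{s\in\Theta}\bbe\|s-\tilde s_T\|^2<\infty .
\]
\end{cllry}

The Besov classes considered in \cite{FH04} are contained in such classes
$\Theta$, by the spline approximation estimate recalled in Section 3 of that
paper.

\section{Concluding Remarks}\label{Remarks}

\begin{itemize}
\item The proof uses nothing about $X$ except that $N$ is a Poisson process.
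It applies verbatim to multivariate L\'evy processes, and to Poisson
intensities on general spaces.

\item The polynomial condition serves only to make
$\sum_me^{-a\sqrt{d_m}}$ finite for every $a>0$. The theorem therefore
extends to collections with $e^{o(\sqrt n)}$ models of dimension $n$, with
$C'$ depending on such a sum.

\item The inequality of \cite{RB03} covers arbitrary uniformly bounded classes
of functions, and it would also yield (\ref{Excess}) below. Proposition
\ref{Norm} concerns only Euclidean norms, which is why its proof can be so
short. The minimax lower bounds and the discrete-time approximations of
\cite{FH04} do not depend on the risk bound and are not revisited here.
\end{itemize}

\section{Main Proofs}\label{Proofs}

\subsection{Proof of the risk bound}\label{ProofRisk}

We need one preliminary result.

\begin{prop}\label{Norm}
Let $B>0$, and let $h:D\to\bbr^n$ be $\mu$-integrable and satisfy
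\begin{equation}\label{Hyp}
  |h|\leq B,\qquad
  \int\langle u,h\rangle^2d\mu\leq B^2\quad\mbox{for all unit vectors }u .
\end{equation}
Put $Z=I(h)$ and $v=\bbe|Z|^2=\int|h|^2d\mu$. Then
\begin{equation}\label{Exp}
  \bbe\exp\big\{(|Z|-\sqrt v\,)/B\big\}\leq e^4 .
\end{equation}
Consequently, for each $\varepsilon>0$ there are $K,a>0$, depending only on
$B$ and $\varepsilon$, such that
\begin{equation}\label{Excess}
  \bbe\big(|Z|^2-v-\varepsilon n\big)_+\leq Ke^{-a\sqrt n}.
\end{equation}
\end{prop}

\noindent{\bf Proof:}
Replacing $h$ by $h/B$ and $\varepsilon$ by $\varepsilon/B^2$, we may take
$B=1$. Let $r=1+\sqrt v$, and let $G$ be a centered Gaussian vector in
$\bbr^n$ with covariance $r^{-1}{\rm Id}$. Writing $\bbe_G$ for integration
in $G$ alone, define
\[
  \Lambda(\lambda)=\int\big(e^{\langle\lambda,h\rangle}-1
  -\langle\lambda,h\rangle\big)\,d\mu,\qquad
  M(z)=\bbe_G\,e^{\langle G,z\rangle-\Lambda(G)} .
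\]
By (\ref{Campbell}) and Tonelli's theorem, $\bbe M(Z)=1$. We shall bound $M$
from below.

Fix a unit vector $u$, and put $y=\langle u,h\rangle+|h|^2/(2r)$. Then
$|y|\leq3/2$, so that $e^y\leq1+y+y^2$ (use $j!\geq2\cdot3^{j-2}$ for $j\geq2$
in the exponential series). Also,
$y^2\leq2\langle u,h\rangle^2+|h|^2/(2r^2)$, because $|h|\leq1$. The
integrand of $\Lambda$ is nonnegative and
$\bbe_Ge^{\langle u+G,h\rangle}=e^y$. Hence
\[
  \bbe_G\Lambda(u+G)=\int\big(e^y-1-\langle u,h\rangle\big)\,d\mu
  \leq\frac v{2r}+2+\frac v{2r^2}\leq\frac r2+\frac52 .
\]
Now translate the Gaussian variable by $u$ and apply Jensen's inequality:
\begin{align*}
  M(z)&=\bbe_G\exp\Big\{\langle u+G,z\rangle-\Lambda(u+G)
        -r\langle u,G\rangle-\frac r2\Big\}\\
      &\geq\exp\Big\{\langle u,z\rangle-r-\frac52\Big\}.
\end{align*}
Maximizing over $u$ gives $M(z)\geq e^{|z|-\sqrt v-4}$ for every $z$. Since
$\bbe M(Z)=1$, this proves (\ref{Exp}).

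Applying (\ref{Hyp}) to the coordinate vectors shows that $v\leq n$. By
Markov's inequality and the concavity of the square root, for $t>0$,
\[
  \bbp\big[|Z|^2-v>t\big]\leq e^{4+\sqrt v-\sqrt{v+t}}
  \leq e^{4+\sqrt n-\sqrt{n+t}} .
\]
Integrating over $t>\varepsilon n$, we bound the left side of (\ref{Excess})
by
\[
  2e^4\Big(1+\sqrt{(1+\varepsilon)n}\Big)\,
  e^{-(\sqrt{1+\varepsilon}-1)\sqrt n}.
\]
Thus (\ref{Excess}) holds with $a=(\sqrt{1+\varepsilon}-1)/2$.
\hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{Main}:}
Throughout, $m\in\calM_T$. Let $L\geq1$ be an upper bound for $\|s\|$ and
$\|s\|_\infty$, and also for $\rho$ in case (a). If $\rho=0$, then
$\tilde s_T=s=0$ almost surely, so we assume $\rho>0$.

\medskip
\noindent\textit{Step 1: a common form for the penalties.}
Let $k_m$ be the constant function $cD_m/T$ in case (a), and let
$k_m=c\kappa_m/T$ in cases (b) and (c). The integral $\int k_m\,d\mu$ equals
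$c\rho D_m$ or $cV_m$, respectively. By $\kappa_m\leq D_m\leq T$ and
(\ref{Elementary}),
\begin{equation}\label{km}
  0\leq k_m\leq c,\qquad \int k_m\,d\mu\leq cL(D_m+d_m).
\end{equation}
In each case, $\int k_m\,dN$ is the random term in the assumed lower bound for
$T\pen(m)$. Centering this term gives
\begin{equation}\label{Pen}
  T\pen(m)\geq I(k_m)+(1+\theta)V_m+\delta(D_m+d_m),
\end{equation}
where we can take
\begin{align*}
  \delta&=\min\{(c-1-\theta)\rho,\ c'\}
     &&\mbox{in case (a), since }V_m\leq\rho D_m;\\
  \delta&=(c-1-\theta)\beta\phi/(1+\phi)
     &&\mbox{in case (b), since }D_m+d_m\leq(1+\phi^{-1})V_m/\beta;\\
  \delta&=\min\{c',\ c''\}
     &&\mbox{in case (c).}
\end{align*}
Decreasing $\delta$ if necessary, we have $0<\delta\leq1-\theta$. From now on
the three cases are not distinguished.

\medskip
\noindent\textit{Step 2: the centered criterion.}
The index $\hat m$ minimizes
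\[
  Q_m=\gamma_D(\hat s_m)-\gamma_D(s)+\pen(m).
\]
We have $\gamma_D(f)-\gamma_D(s)=\|f-s\|^2-\frac2TI(f-s)$ for every
$f\in L^2(\eta)$, and $I(\hat s_m-s_m^\bot)=T\chi_m^2$ by linearity. So, by
(\ref{Chi}),
\begin{gather}
  Q_m=b_m^2-\chi_m^2-\frac2TI(s_m^\bot-s)+\pen(m),\nonumber\\
  \bbe Q_m=b_m^2-\frac{V_m}T+\bbe[\pen(m)].\label{MeanQ}
\end{gather}
Introduce
\[
  g_m=2(s_m^\bot-s)-k_m,\qquad w_m=Tb_m^2+D_m+d_m\geq1 .
\]
Then (\ref{Pen}) and $\delta\leq1-\theta$ give
\begin{align}
  T\big(\theta\|s-\hat s_m\|^2-Q_m\big)
  &=(1+\theta)T\chi_m^2-(1-\theta)Tb_m^2+2I(s_m^\bot-s)-T\pen(m)\nonumber\\
  &\leq(1+\theta)(T\chi_m^2-V_m)+I(g_m)-\delta w_m .\label{Basic}
\end{align}
Moreover, with $A=5cL$, it follows from (\ref{Elementary}) and (\ref{km}) that
\begin{equation}\label{gm}
\begin{split}
  |g_m|&\leq2L\sqrt{D_m}+2L+c\leq A\sqrt{w_m},\\
  \int g_m^2\,d\mu&\leq8LTb_m^2+2c^2L(D_m+d_m)\leq A^2w_m .
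\end{split}
\end{equation}

\medskip
\noindent\textit{Step 3: one vector per model.}
Define the $\mu$-integrable function $h_m:D\to\bbr^{d_m+1}$ by
\[
  h_m=\Bigg(\sqrt{\frac{1+\theta}T}\,\varphi_{1,m},\ \dots,\
  \sqrt{\frac{1+\theta}T}\,\varphi_{d_m,m},\
  \frac{g_m}{\sqrt{2\delta w_m}}\Bigg),
\]
and let $Z_m=I(h_m)$. We check (\ref{Hyp}) with $B^2=2L+A^2/(2\delta)$, a
constant that depends neither on $m$ nor on $T$. Since $\kappa_m\leq T$,
(\ref{gm}) gives $|h_m|^2\leq2+A^2/(2\delta)\leq B^2$. For a unit vector
$u=(u',u'')\in\bbr^{d_m}\times\bbr$, orthonormality, $s\leq L$ and (\ref{gm})
give
\[
  \Big(\int\langle u,h_m\rangle^2d\mu\Big)^{1/2}
  \leq\sqrt{2L}\,|u'|+\frac A{\sqrt{2\delta}}\,|u''|\leq B .
\]
Next, by (\ref{Chi}) and (\ref{gm}),
\[
  |Z_m|^2=(1+\theta)T\chi_m^2+\frac{I(g_m)^2}{2\delta w_m},\qquad
  \bbe|Z_m|^2\leq(1+\theta)V_m+B^2 .
\]
Insert $I(g_m)\leq I(g_m)^2/(2\delta w_m)+\delta w_m/2$ into (\ref{Basic}),
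and use $w_m\geq d_m\geq(d_m+1)/2$. We obtain
\begin{equation}\label{Key}
  T\big(\theta\|s-\hat s_m\|^2-Q_m\big)
  \leq B^2+|Z_m|^2-\bbe|Z_m|^2-\frac\delta4(d_m+1).
\end{equation}

\medskip
\noindent\textit{Step 4: summation.}
The set $\calM_T$ is countable, and for every $m$ the right side of
(\ref{Key}) is at most
\[
  Y=B^2+\sum_{m'\in\calM_T}
  \Big(|Z_{m'}|^2-\bbe|Z_{m'}|^2-\frac\delta4(d_{m'}+1)\Big)_+ .
\]
By (\ref{Excess}) with $\varepsilon=\delta/4$, and the polynomial condition,
\[
  \bbe Y\leq B^2+K\Gamma\sum_{n\geq1}n^Re^{-a\sqrt{n+1}}=:C_0<\infty,
\]
where $C_0$ depends only on $B$, $\delta$, $\Gamma$ and $R$. Applying
(\ref{Key}) at $\hat m$, we find that for any fixed $m\in\calM_T$,
\[
  \theta\|s-\tilde s_T\|^2\leq Q_{\hat m}+\frac YT\leq Q_m+\frac YT .
\]
Take expectations, use (\ref{MeanQ}), and take the infimum over $m$. This is
(\ref{Bound}), with $C'=C_0/\theta$.
\hfill$\Box$

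\begin{remk}\label{Existence}
Inequality (\ref{Key}) does not involve $\hat m$, and it shows that $\hat m$
exists. Define $Y'$ like $Y$, with $\delta/8$ in place of $\delta/4$. Then
$\bbe Y'<\infty$, and $TQ_m\geq\delta(d_m+1)/8-Y'$ for all $m$. As each
dimension has finitely many models, the minimum of $Q_m$ is attained almost
surely. Breaking ties by a fixed enumeration of $\calM_T$ gives a measurable
choice.
\end{remk}

\subsection{Some additional proofs}\label{Additional}

\noindent{\bf Proof of Corollary \ref{Oracle}:}
By (\ref{Chi}), the expression in braces in (\ref{Bound}) is
\[
  b_m^2+(c-1)\frac{V_m}T\leq\max(1,c-1)\,\bbe\|s-\hat s_m\|^2 .
\]
Choose $\theta=\max(1,c-1)/\tilde C$. The assumption on $\tilde C$ says
exactly that $\theta<\min(1,c-1)$.
\hfill$\Box$

\bigskip
\noindent{\bf Proof of Corollary \ref{Rate}:}
Here $d_m=(k+1)m$, so the collection is polynomial. Using Legendre
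polynomials on each subinterval gives $D_m=(k+1)^2m/\eta(D)$. On $\Theta$ we
have $\|s\|_\infty\leq H$ and $\|s\|\leq H\sqrt{\eta(D)}$, so a single $C'$
serves for the whole class, and $V_m\leq Hd_m$. Thus (\ref{Bound}) yields,
with a constant $C_1$ independent of $s\in\Theta$ and of $T$,
\[
  \bbe\|s-\tilde s_T\|^2\leq
  C_1\inf_{m\in\calM_T}\Big\{m^{-2\alpha}+\frac mT\Big\}.
\]
It remains to take $m=\lceil T^{1/(2\alpha+1)}\rceil$, which belongs to
$\calM_T$ for all large $T$.
\hfill$\Box$

\end{document}
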